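# Exact multiphoton Cherenkov reflection of electrons from a laser wave of arbitrary intensity in a medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiphoton "Bragg" reflection of a Dirac electron from a linearly polarized wave in a medium is treated without the resonant approximation. Each half-cycle of the wave acts as a mirror whose strength is fixed exactly by one positive number. This gives the resonance condition and the reflection rate for every photon number, angle and intensity. The rate is expressed through a classical action, with an explicit relative error bound that is uniform from vanishing field through the critical field. At large photon number the accepted Bessel-function rate proves to be too small by an exponential factor. Also obtained are the stop-band widths uniformly in the subcritical intensity, explicit bounds for finite pulses, and the limiting law for long pulses with any continuous envelope.

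## I. INTRODUCTION

A plane wave in a medium with refractive index $n>1$ has a rest frame. There it is a static magnetic lattice, and the induced Cherenkov process is the elastic reflection of the de Broglie wave from this lattice. Avetissian, Khachatryan and Mkrtchian [1] expanded the coupling of the incident and reflected waves in harmonics and kept the resonant one. For an $s$-photon transition in a pulse of duration $\Delta\tau$ they found $R^{(s)}=\tanh^2(F_s\Delta\tau)$, with $F_s$ proportional to a Bessel function $J_s$. The later review [2] gives the same law. However, products of the discarded harmonics enter the $s$-photon amplitude in the same order in the field as the retained one. The law also misses the classical critical field [3], above which the electron cannot enter the wave. The recent work [4] treats subcritical diffraction, analytically without recoil and otherwise numerically.

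The band structure in such a wave has been studied through the Mathieu equation [5] and by WKB approximations, which do not resolve the gaps [6]. Djakov and Mityagin [7] treated a Hill equation that contains our problem at zero transverse momentum. They found its gaps at weak coupling and fixed $s$, and at large $s$ and fixed coupling. For the Mathieu equation the second limit is now known to high order [8]. Neither limit reaches the fields needed for appreciable multiphoton reflection, since these grow with $s$. For the Schrödinger equation there are semiclassical formulas for gaps and barrier reflection [9], with rigorous versions in several regimes [10]. The leading exponent below is of that familiar type. The device of connecting solutions that decay in the complex plane by Wronskians is also known. It underlies the functional relations for the doubly confluent Heun equation [11], and our Eq. (7) is an identity of that kind.

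In the present work this device is combined with a positivity property of the Dirac current. The main result is the reflection law (21), valid at any intensity, together with the explicit rate (22). For an energy exchange of $2q$ quanta, the logarithm of this rate is in error by at most $2/q$ at every field up to the critical one. The bound grows only linearly with the field beyond it. We also obtain the stop-band widths (28), finite-pulse bounds (29) and (30), and the law (31) for continuous envelopes. Two limitations remain: the position of a resonance is made explicit only below the critical field, and (31) holds to exponential accuracy in the mean over energy.

## II. EXACT SOLUTION OF THE DIRAC EQUATION FOR A HALF-CYCLE OF A STRONG WAVE IN A MEDIUM

In this section we find the propagator between neighbouring zeros of the vector potential. We set $\hbar=c=1$ and denote the charge by $e_0$. The potential $A(\tau)$, $\tau=t-nx$, points along $OY$. As in [1], dispersion within the pulse spectrum is neglected.

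In the rest frame of the wave, $A$ depends only on $\varphi=k'x'=-\omega\tau$, where $k'=\omega\sqrt{n^2-1}$. The energy $E'$ and the momenta $p_y,p_z$ are conserved, and we orient $OY$ so that $p_y\ge0$. With $m_\perp^2=m^2+p_z^2$, put

$$P=\frac{\sqrt{E'^2-m_\perp^2}}{k'},\qquad p=\frac{p_y}{k'},\qquad q=\sqrt{P^2-p^2}=\frac{|p_x'|}{k'}>0 .\tag{1}$$

The matrices $\alpha_x$, $\alpha_y$ and $(\alpha_zp_z+\beta m)/m_\perp$ can be brought unitarily to $\sigma_1\otimes\sigma_3$, $\sigma_1\otimes\sigma_1$ and $\sigma_3\otimes1$. Every stationary solution is then a sum of bispinors of the two types

$$\begin{pmatrix}\sqrt{E'+m_\perp}\,\psi\\ \sqrt{E'-m_\perp}\,\psi\end{pmatrix},\qquad 
\begin{pmatrix}\sqrt{E'+m_\perp}\,\sigma_2\psi\\ -\sqrt{E'-m_\perp}\,\sigma_2\psi\end{pmatrix},\tag{2}$$

where in each term $\psi$ obeys

$$\frac{d\psi}{d\varphi}=iK\psi,\qquad K=\begin{pmatrix}P&-W\\ W&-P\end{pmatrix},\qquad W=p+w,\quad w=-\frac{e_0A}{k'} .\tag{3}$$

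Both types carry the longitudinal current $2k'PJ$, with $J=|\psi_1|^2-|\psi_2|^2$, and there is no cross term. Hence the reflection coefficient is that of (3) for any spin state.

For real $\varphi$ the propagators of (3) belong to $SU(1,1)$. For such a matrix define the length $\ell(G)=\ln\|G\|$, so that $\sinh\ell=|G_{21}|$. It is subadditive, and $\ell(G^{-1})=\ell(G)$. The free waves are $e^{\pm iq\varphi}$ times the columns of $G_0=e^{\chi_0\sigma_1/2}$, where $\tanh\chi_0=p/P$. If $T$ is the propagator across the pulse, then

$$R=\tanh^2\ell(G_0^{-1}TG_0).\tag{4}$$

In the laboratory frame this is the probability of absorbing or emitting the energy $2q\omega$.

Now take $w=a\sin\varphi$, with $a\ne0$ and $\nu=\operatorname{sgn}a$, and write

$$a_c=P-p,\qquad d=P+p,\qquad \eta=|a|/a_c,\qquad \lambda=\max(1,\eta).\tag{5}$$

Thus $a_cd=q^2$, and $\eta=1$ is the classical critical field.

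In the variable $e^{-i\varphi}$, Eq. (3) has at infinity an irregular point of rank one with distinct leading eigenvalues. The recessive solution at such a point keeps its formal expansion in any sector of half-opening less than $3\pi/2$ about the ray of fastest decay [12]. So there is a unique solution with

$$u_a(\varphi)=\frac{e^{\nu(p\varphi-a\cos\varphi)}}{\sqrt2}\left[\begin{pmatrix}1\\ i\nu\end{pmatrix}+O(e^{-\operatorname{Im}\varphi})\right]\tag{6}$$

as $\operatorname{Im}\varphi\to+\infty$ with $|\operatorname{Re}\varphi|\le\pi/2$. By uniqueness, $u_{-a}(\varphi)=\overline{u_a(-\bar\varphi)}$.

The function $u_{-a}(\varphi-\pi)$ solves the same equation as $u_a(\varphi)$, and their Wronskian is constant. Evaluating it by (6) on $\operatorname{Re}\varphi=\pi/2$, and then setting $\varphi=\pi$, gives

$$\det\big(u_{-a}(0),\,u_a(\pi)\big)=i\nu\,e^{\nu\pi p}.\tag{7}$$

On the imaginary axis put $\varphi=iy$ and denote $d/dy$ by a dot. Then $\dot\psi=-K\psi$ and $W=p+ir$, where $r=a\sinh y$. The amplitude drops out of the derivative of the current:

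$$-\dot J=2P|\psi|^2-4p\operatorname{Re}(\bar\psi_1\psi_2)\ \ge\ \max\{2a_c|\psi|^2,\ 2q|J|\}.\tag{8}$$

The second bound follows by applying the inequality of the means to $a_c(|\psi_1|+|\psi_2|)^2+d(|\psi_1|-|\psi_2|)^2$.

Since $u_a(iy)\to0$, the current $N$ of $u_a(0)$ is strictly positive at every intensity. We may therefore write $u_a(0)=C_aG_0(1,\mu_a)^T$ with $|\mu_a|<1$, and define

$$N=|C_a|^2(1-|\mu_a|^2),\qquad V_a=\frac{G_0}{\sqrt{1-|\mu_a|^2}}\begin{pmatrix}1&\bar\mu_a\\ \mu_a&1\end{pmatrix}\in SU(1,1).\tag{9}$$

Here $C_{-a}=\bar C_a$ and $\mu_{-a}=\bar\mu_a$, so $N$ depends only on $|a|$.

Let $T_a$ be the propagator from $0$ to $\pi$, and let $B_a=V_{-a}^{-1}T_aV_a$. The element $(B_a)_{21}$ is the determinant of the first columns of $V_{-a}$ and $T_aV_a$, which is (7) divided by $N$. With $\theta_\nu=\arg(B_a)_{11}$ we obtain the exact factorization

$$T_a=V_{-a}B_aV_a^{-1},\qquad B_a=e^{i\theta_\nu\sigma_3/2}\,e^{\nu\rho_\nu\sigma_2}\,e^{i\theta_\nu\sigma_3/2},\qquad \sinh\rho_\pm=\frac{e^{\pm\pi p}}{N}.\tag{10}$$

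A half-cycle is thus a mirror of length $\rho_+$ or $\rho_-$, according to its sign. It remains to estimate $V_a$ and $N$.

With $V_0=G_0$ and $q>1/2$, we claim that for all real $a,a'$

$$\ell(V_a^{-1}V_{a'})\le\frac{q}{4q^2-1}\,\frac{|a-a'|}{a_c}.\tag{11}$$

The left side is the distance between $\mu_a$ and $\mu_{a'}$ in the metric $|d\mu|/(1-|\mu|^2)$. Following Weyl's method, let $v$ be the solution on $0\le y\le Y$ with $v(Y)=G_0(1,0)^T$, and define $\mu$ from $v(0)$ as above. By (8), $0<J(y)\le J(0)e^{-2qy}$.

The determinant $\det(v,\partial_av)$ vanishes at $Y$ and has derivative $-i(v_1^2+v_2^2)\sinh y$. Using (8) and integrating by parts, we find

$$\frac{|\partial_a\mu|}{1-|\mu|^2}\le\int_0^Y\frac{|v|^2\sinh y}{J(0)}\,dy\le\int_0^Y\frac{J\cosh y}{2a_cJ(0)}\,dy\le\frac{q}{a_c(4q^2-1)}.\tag{12}$$

As $Y\to\infty$, any limit of the normalized solutions $v$ has $J\ge0$ on the half-line, so by (8) it is square integrable. It is proportional to the decaying solution, because two square-integrable solutions cannot have a nonzero constant Wronskian. This proves (11). The same compactness argument shows that $\mu_a$ is continuous in $a$ and $P$ for all $q>0$, including at $a=0$.

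To evaluate $N$, suppose $q\ge\lambda$. Put $\kappa=\sqrt{P^2-W^2}$ with $\operatorname{Re}\kappa>0$. Write $u_a=e^{\chi\sigma_1/2}b$, where $\tanh\chi=W/P$ and $\chi(0)=\chi_0$. For $\mu=b_2/b_1$ we get

$$\frac{\dot b_1}{b_1}=-\kappa-g\mu,\qquad \dot\mu=2\kappa\mu-g(1-\mu^2),\qquad g=\frac{iaP\cosh y}{2\kappa^2}.\tag{13}$$

As $y\to\infty$ we have $\chi\to i\nu\pi/2$. Hence (6) gives $\mu\to0$ and $|b_1|e^{|a|\cosh y}\to1$.

Since $\kappa^2=(a_c-ir)(d+ir)$, the modulus $|\kappa|\ge q$ increases with $y$. Also $\operatorname{Re}\kappa^2>0$, so $\operatorname{Re}\kappa\ge|\kappa|/\sqrt2$. Finally, $|\kappa|^2\ge P\sqrt{a_c^2+r^2}$ gives $|g|\le\lambda/2$.

Fix $y_1\ge0$. At any $y\ge y_1$ where $|\mu|$ equals $\lambda/(2|\kappa(y_1)|)$, which is at most $1/2$, Eq. (13) gives

$$\frac{d|\mu|}{dy}\ge\lambda\Big(\frac1{\sqrt2}-\frac58\Big)>0 .$$

As $\mu\to0$ at infinity, this level is never reached. Thus $|\mu|<\lambda/(2|\kappa|)$ everywhere, and

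$$2\int_0^\infty|g\mu|\,dy\le\frac{\lambda}{2}\int_0^\infty\frac{P\,dr}{|\kappa|^3}\le\frac{\lambda}{2q}\int_0^\infty\frac{dx}{(1+x^2)^{3/4}}<\frac{1.32\,\lambda}{q}.$$

In addition, $|\ln(1-|\mu(0)|^2)|\le\lambda/(3q)$. Integrating the first of Eqs. (13) and using (9), we obtain

$$|\ln N-S|\le\frac{2\lambda}{q},\qquad S=2\lim_{Y\to\infty}\Big(\int_0^Y\operatorname{Re}\kappa\,dy-|a|\cosh Y\Big).\tag{14}$$

No turning point lies on this path at any intensity. This is why (14) is uniform through the critical field.

The quantities $S_\nu=S-\nu\pi p$ are classical actions. Indeed, $\kappa$ is analytic in the half-strip $0<\operatorname{Re}\varphi<\pi/2$, $\operatorname{Im}\varphi>0$, because $\operatorname{Im}W\ne0$ there. On its distant top side, $i\kappa=\nu W+o(1)$. Along $0\to iY\to\pi/2+iY$, the real part of $\int i\kappa\,d\varphi$ therefore tends to $-S_\nu/2$. Evaluating it along $0\to\pi/2\to\pi/2+iY$ instead gives

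$$S_\nu=\begin{cases}\displaystyle 2\int_0^{y_0}\sqrt{P^2-(p+a\cosh y)^2}\,dy,&|p+a|\le P,\\[3mm] \displaystyle-\int_0^\pi\sqrt{\big[(p+a\sin\varphi)^2-P^2\big]_+}\;d\varphi,&|p+a|\ge P.\end{cases}\tag{15}$$

Here $y_0$ is the first zero of the radicand, and $[\,\cdot\,]_+$ is the positive part. Note that $S_-=S_++2\pi p$ at equal $|a|$.

We shall need two elementary bounds:

$$S_+\ge2q\ln\frac1\eta\quad(\eta\le1),\qquad S_+\le-\frac{\pi q(\eta-1)}{\sqrt{2\eta}}\quad(\eta\ge1).\tag{16}$$

For the first, the radicand in (15) is at least $q^2(1-\eta\cosh y)$. Hence $S_+\ge2qI(\eta)$, where $I=\int_0^{y_0}\sqrt{1-\eta\cosh y}\,dy$ and $I(1)=0$. The substitution $x=\eta\cosh y=(\sin^2\beta+\eta^2\cos^2\beta)^{1/2}$ gives

$$-\eta I'(\eta)=\frac12\int_0^{\pi/2}\sqrt{1+x}\,d\beta\ge\frac12\int_0^{\pi/2}\sqrt{1+\sin\beta}\,d\beta=1 .$$

For the second bound, the radicand is at least $q^2[\eta\sin\varphi-1]_+$, and $\sin\varphi\ge1-(\varphi-\pi/2)^2/2$.

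## III. RESONANT TRANSITION AMPLITUDES AT ARBITRARY INTENSITY

Let the pulse contain a plateau of $L$ periods with amplitude $a>0$ and duration $\Delta\tau=2\pi L/\omega$. Its fronts are arbitrary, with propagators $T_{\rm in}$ and $T_{\rm out}$. By (10) the plateau propagator is $V_aM^LV_a^{-1}$, where $M=B_{-a}B_a$. Subadditivity then gives

$$\big|\operatorname{artanh}\sqrt R-\ell(M^L)\big|\le\Delta_0\equiv\ell(V_a^{-1}T_{\rm in}G_0)+\ell(G_0^{-1}T_{\rm out}V_a).\tag{17}$$

The number $\Delta_0$ does not depend on $L$. For a rectangular train it equals $2\operatorname{artanh}|\mu_a|$. By (11), this is at most $2\eta q/(4q^2-1)$ when $q>1/2$.

Let $\Theta=\theta_++\theta_-$, defined by continuity from its value $2\pi q$ at $a=0$. Multiplying the two mirrors gives

$$M=e^{i\theta_-\sigma_3/2}\Big[\cos\tfrac\Theta2\,e^{(\rho_+-\rho_-)\sigma_2}+i\sin\tfrac\Theta2\,\sigma_3e^{(\rho_++\rho_-)\sigma_2}\Big]e^{i\theta_+\sigma_3/2}.\tag{18}$$

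For an integer $s$, put $\delta=\Theta-s\pi$ and $\gamma_s=\rho_+-(-1)^s\rho_-$. Then

$$D\equiv\tfrac12\operatorname{tr}M=(-1)^s\big[\cos^2\tfrac\delta2\cosh\gamma_s-\sin^2\tfrac\delta2\cosh\gamma_{s+1}\big].\tag{19}$$

The Cayley–Hamilton theorem gives $(M^L)_{21}=M_{21}U_{L-1}(D)$, with $U_{L-1}$ the Chebyshev polynomial of the second kind. Hence, at any detuning,

$$\sinh^2\ell(M^L)=\big[\cos^2\tfrac\delta2\sinh^2\gamma_s+\sin^2\tfrac\delta2\sinh^2\gamma_{s+1}\big]\,U_{L-1}^2(D).\tag{20}$$

The $s$-photon resonance is $\Theta=s\pi$. There (20) reduces to $\ell(M^L)=L\gamma_s$, and we arrive at the main result:

$$\boxed{\begin{aligned}R^{(s)}&=\tanh^2(F_s\Delta\tau+\Delta),\qquad|\Delta|\le\Delta_0,\\ F_s&=\frac{\omega}{2\pi}\Big[\operatorname{arsinh}\frac{e^{\pi p}}{N}-(-1)^s\operatorname{arsinh}\frac{e^{-\pi p}}{N}\Big].\end{aligned}}\tag{21}$$

No small parameter has been used. The rate vanishes only for even $s$ at $p=0$, in contrast to the Bessel rate with its infinitely many zeros.

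To make (21) explicit, observe that

$$-\frac{d\gamma_s}{d\ln N}=\tanh\rho_+-(-1)^s\tanh\rho_- ,$$

which lies between $0$ and $\gamma_s$. So the error in (14) is not amplified, even when the two terms nearly cancel. For $q\ge\lambda$,

$$\boxed{F_s=\frac{\omega}{2\pi}\big[\operatorname{arsinh}e^{-S_+}-(-1)^s\operatorname{arsinh}e^{-S_-}\big]e^{\varepsilon},\qquad|\varepsilon|\le\frac{2\max(1,\eta)}{q}.}\tag{22}$$

In the laboratory frame, let the electron have energy $E$ and velocity $v$, and move in the $XY$ plane at the angle $\vartheta$ to the wave. With $\xi=|e_0|A_0/m$, the parameters in (15) and (22) are

$$p=\frac{Ev\sin\vartheta}{\omega\sqrt{n^2-1}},\qquad q=\frac{E\,|1-nv\cos\vartheta|}{\omega(n^2-1)},\qquad a=\frac{m\xi}{\omega\sqrt{n^2-1}}.\tag{23}$$

We next locate the resonances for $\eta\le\eta_0<1$ and large $q$. All $O$-constants in the rest of this section depend only on $\eta_0$.

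On the real axis, the substitution $\psi=e^{\chi\sigma_1/2}b$ gives $b'=(i\kappa\sigma_3-\tilde g\sigma_1)b$, with $\tilde g=PW'/(2\kappa^2)$. Here $\kappa^2=(a_c-w)(d+w)$ lies between $(1-\eta)q^2$ and $4q^2$. It follows that $\tilde g$, $\tilde g'$ and $\kappa'/\kappa$ are all $O(\eta)$. Removing the diagonal phase and integrating once by parts, we get over one period

$$b(\varphi)=\Big[e^{i\sigma_3\int_0^\varphi\kappa\,d\varphi}+O(\eta/q)\Big]b(0).\tag{24}$$

By (11), $V_{\pm a}=G_0[1+O(\eta/q)]$. The resonance condition is therefore

$$\Theta=\int_0^{2\pi}\sqrt{P^2-(p+a\sin\varphi)^2}\,d\varphi+O(\eta/q)=s\pi .\tag{25}$$

It replaces the condition $2q=s$ of [1] and contains the intensity-dependent shift. Estimate (24) also holds on a smooth front with $|w|\le a$ and $w',w''=O(a)$. Such fronts of $L_f\ge1$ periods give $\Delta_0=O(L_f\eta/q)$.

We can now compare with [1]. Equation (19) of that paper gives, per period,

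$$\gamma_s^{B}=\pi\frac Pp\,sJ_s(Z),\qquad Z=\frac{2ap}{q},\qquad q=\frac s2 .$$

For the parameters considered there, $p\gg q$, so we let $p\to\infty$ and then $\eta\to0$. In this limit $Z\to\eta s/2$ and $S_+\to2qI(\eta)$, with $I=\ln(8/\eta)-2+o(1)$. Stirling's formula yields

$$\gamma_s=\Big(\frac{e^2\eta}{8}\Big)^s\big[1+O(1/s)\big],\qquad\frac{\gamma_s}{\gamma_s^B}=\sqrt{\frac2{\pi s}}\Big(\frac e2\Big)^s\big[1+O(1/s)\big].\tag{26}$$

Thus the resonant approximation fails exponentially in $s$, however weak the field.

It also misplaces the onset of strong reflection. Since $d\ge2p$, one always has $Z\le\eta s/2$. At the critical field $J_s(Z)$ is therefore still exponentially small, whereas (14) and (15) give $\sinh\rho_+\simeq1$. The regime $Z\simeq s$ invoked in [1] requires $\eta\gtrsim2$, where reflection is already classical.

Off resonance, (19) shows that the stop band $(-1)^sD>1$ is given exactly, at any intensity, by

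$$\Big|\tan\frac\delta2\Big|<\frac{\sinh(\gamma_s/2)}{\cosh(\gamma_{s+1}/2)}.\tag{27}$$

To find its width in $P$ for $\eta\le\eta_0$, let $P_s$ be a resonant value. Let $\Phi(\varphi)$ be the fundamental matrix at $P_s$ with $\Phi(0)=V_a$. Changing $P$ adds $i(P-P_s)\sigma_3$ to $iK$, and

$$e^{-\chi\sigma_1/2}\sigma_3e^{\chi\sigma_1/2}=(P\sigma_3+iW\sigma_2)/\kappa .$$

Using (24) and integrating the oscillating $\sigma_2$ term by parts, we find

$$\int_0^{2\pi}\Phi^{-1}i\sigma_3\Phi\,d\varphi=\mathcal T\,[i\sigma_3+O(1/q)],\qquad\mathcal T=\int_0^{2\pi}\frac P\kappa\,d\varphi .$$

The integrand is $O(\mathcal T)$ in norm. With $X=\mathcal T(P-P_s)$, the period matrix in this fixed basis is thus

$$M(P_s)\big[1+iX\sigma_3+O(|X|/q+X^2)\big].$$

By (18), $M(P_s)$ is $(-1)^se^{\gamma_s\sigma_2}$ conjugated by a diagonal unitary matrix. By (14) and (16), $\gamma_s=O(\eta_0^{2q})$. For $|X|\le2\gamma_s$ it follows that

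$$D^2-1=-\det(M-D)=\gamma_s^2-X^2+O(\gamma_s^2/q).$$

The band edges lie at $|X|=\gamma_s[1+O(1/q)]$. Since $q$ and $s$ are comparable by (25), the width is

$$\Delta P_s=\frac{2e^{-S_+}}{\mathcal T}\big[1-(-1)^se^{-2\pi p}\big]\big[1+O(1/s)\big],\tag{28}$$

uniformly in $p\ge0$ and $0<\eta\le\eta_0$.

The right side may be evaluated at the root of (25) with its error term dropped. This moves $P$ by $O(\eta/P)$, while $\partial_PS_+=O\big((P/q)\ln(2/\eta)\big)$ and $\partial_P\ln\mathcal T=O(P/q^2)$. The relative change is therefore $O(1/s)$.

As a check, take $p=0$ and fixed $a$. Then (28) gives zero for even $s$, and $(2/\pi)(ea/2s)^s$ to leading order for odd $s$. This agrees with Eqs. (1.15) and (1.16) of [7] at $\alpha=a$, $t=1$, where the spectral parameter is $4P^2-2a^2$. In (28), however, the transverse momentum is arbitrary and the coupling may grow with $s$.

## IV. REFLECTION FROM PULSES OF VARYING AMPLITUDE

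Consider first a pulse of $H$ half-cycles with signed amplitudes $a_1,\dots,a_H$, so that the potential is continuous. Its exact propagator is the product of the matrices (10). The mirrors, of lengths $\rho_j$, are joined by the factors $V_{a_{j+1}}^{-1}V_{-a_j}$, where $a_0=a_{H+1}=0$.

Suppose the signs alternate, and $|a_j|$ rises monotonically to $\eta a_c$ and then falls monotonically. By (11), for $q>1/2$ the joining factors have total length at most $2\eta q/(4q^2-1)$, however long the pulse. For any chosen half-cycle $i$ we thus have

$$\big|\operatorname{artanh}\sqrt R-\rho_i\big|\le\frac{2\eta q}{4q^2-1}+\sum_{j\ne i}\rho_j .\tag{29}$$

When one crest dominates, (14) and (29) give Kemble's formula $R\simeq(1+e^{2S_+})^{-1}$ [9] with explicit errors. For $\eta\le1\le q$, Eqs. (14), (16) and (29) give, whether or not there is a resonance,

$$\operatorname{artanh}\sqrt R\le He^{2/q}\eta^{2q}+\frac{2\eta q}{4q^2-1}.\tag{30}$$

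Let us evaluate these bounds for an exchange of $2q=10^5$ quanta, as in [1], and for $H\le100$. If $\eta\le1-2\times10^{-4}$, then (30) gives $R<1.1\times10^{-10}$. Now raise the highest positive crest alone to $\eta=1+2\times10^{-4}$. Then (16) gives $S_+<-22.2$, and (29) gives $1-R<10^{-19}$. For such pulses the reflection is a sharp step at the critical field.

Consider next a long pulse $w=h(\varphi/2\pi L)\sin\varphi$ on $0\le\varphi\le2\pi L$, with any continuous real envelope $h$ and any intensity. Let $\Gamma(a,P)=\operatorname{arcosh}\max(1,|D|)$, with $D$ from (19). We show that for $p<P_1<P_2<\infty$,

$$\lim_{L\to\infty}\int_{P_1}^{P_2}\Big|\frac{\operatorname{artanh}\sqrt R}{L}-\Lambda(P)\Big|\,dP=0,\qquad\Lambda(P)=\int_0^1\Gamma\big(h(\zeta),P\big)\,d\zeta .\tag{31}$$

Such integrals are the tunnelling actions of the adiabatic theory of periodic operators [13]. The argument below uses subharmonicity, in the manner of [14], and needs no analyticity of $h$.

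For complex $P$, define $\Gamma$ as the logarithm of the spectral radius of the one-period propagator $\mathcal M(a,P)$. Let $T_L$ be the propagator across the pulse. The functions $f_L(P)=L^{-1}\ln\|T_L(P)\|$ are subharmonic, nonnegative, and locally bounded uniformly in $L$. On $[P_1,P_2]$ they differ from $L^{-1}\operatorname{artanh}\sqrt R$ by $O(1/L)$.

Cut the pulse into blocks of $k$ periods. As $L\to\infty$, each block propagator approaches the corresponding $\mathcal M^k$ uniformly. Hence

$$\limsup_{L\to\infty} f_L\le\int_0^1k^{-1}\ln\|\mathcal M^k\|\,d\zeta .$$

Letting $k\to\infty$ and using the spectral radius formula, we get $\limsup f_L\le\Lambda$ for every $P$.

For $\operatorname{Im}P>0$, Eq. (3) gives $J'=-2\operatorname{Im}P\,|\psi|^2$, so $\mathcal M$ has no eigenvalue of modulus one. It is therefore diagonalizable continuously along the envelope. In the resulting bases, each one-period propagator is diagonal up to a uniform $o(1)$. A narrow cone about the expanding direction is then invariant, and its vectors grow by $e^{\Gamma+o(1)}$ per period. Thus $f_L\to\Lambda$ in the upper half-plane. There $\Lambda$ is harmonic, and it is continuous up to the real axis.

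Take an upper half-disc whose diameter contains $[P_1,P_2]$ in its interior. Let $\varpi$ be the harmonic measure of its boundary at an inner point $P_0$. Then

$$\int(f_L-\Lambda)\,d\varpi\ge f_L(P_0)-\Lambda(P_0)\to0 .$$

The positive part of $f_L-\Lambda$ tends to zero boundedly, so $\int|f_L-\Lambda|\,d\varpi\to0$. The density of $\varpi$ is bounded below on $[P_1,P_2]$, which proves (31).

The law (31) replaces the integral of $F_s$ over the envelope used in [1]. Only the parts of the envelope that satisfy (27) contribute to it. For a narrow band, (19) gives $\Gamma\simeq\sqrt{\gamma_s^2-\delta^2}$. A crossing at a nearly constant rate then adds, to leading order, $\pi\gamma_s^2/(2|d\Theta/d\zeta|)$ to $\Lambda$. This is of Landau–Zener form, quadratic in $F_s$ rather than linear.

Finally, the incident and reflected waves interfere in front of the pulse. For an unpolarized beam, (2) and the form of $G_0$ give a rest-frame density proportional to

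$$1+R+\frac{2p}{P}\sqrt R\,\cos(2q\varphi-\varphi_0),\tag{32}$$

with a constant phase $\varphi_0$. The current is constant, so the laboratory density is modulated at the frequency $2q\omega$. Deep X-ray modulation, as proposed in [1], is thus possible when $p\gg q$. For the short pulses evaluated above, (30) shows that it requires a field essentially at or above the critical one.
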